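\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Blow-up for conservation laws with diffusion-type terms]
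{Finite-Time Blow-up up to the Energy-Critical Index for Conservation Laws with Diffusion-Type Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of the Burgers conservation law in $\R^n$, $n\ge1$, with the diffusion-type term of Duan, Ruan and Zhu, which is a positive Fourier multiplier of order $\al=2-2s$. For every $1<\al<1+n/2$ we construct a smooth elliptic multiplier of order $\al$ for which an open set of initial data leads to $L^\infty$ blow-up in finite time. The nonlinearity is unmodified and there is no force. The multiplier may be taken equal to $|\xi|^\al$ outside a set of arbitrarily small density. For $\al\ge1+n/2$ all solutions are global, so the energy-critical order is the sharp threshold in every dimension. Consequently, for $s\ne1/2$, large solutions are global for all admissible symbols if and only if $s\le(2-n)/4$ or $s=0$.
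\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
We study the Cauchy problem
\begin{equation}\label{CP}
\pa_tu+u\,\pa_{x_1}u=\Delta P_su,\qquad u|_{t=0}=u_0,\qquad x\in\R^n,
\end{equation}
for a real function $u$. This is the model of Duan, Ruan and Zhu \cite{DRZ} with the Burgers flux. The operator $P_s$, $s\in\R$, is the Fourier multiplier with symbol $m(\xi)^{-s}$. We call $m$ \emph{admissible} if it is even and continuous and satisfies the two hypotheses of \cite{DRZ}:
\begin{itemize}
\item[$(\mathcal M_1)$] $m(\xi)/(1+|\xi|^2)$ lies between two positive constants;
\item[$(\mathcal M_2)$] $|m(\xi)-m(0)|$ is bounded by a multiple of a positive power of $|\xi|$ near $0$.
\end{itemize}
Small solutions are the subject of \cite{DRZ}. The questions of well-posedness for large data and of finite-time blow-up are left open there.

Equation \eqref{CP} has the form
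\begin{equation}\label{eq}
\pa_tu+u\,\pa_{x_1}u+\ell(D)u=0,
\end{equation}
where $\ell=|\xi|^2m^{-s}$ is comparable to $|\xi|^\al$ for $|\xi|\ge1$, with $\al=2-2s$. Fix an integer $N\ge[n/2]+2$. Since $\ell(D)$ is nonnegative and commutes with derivatives, the usual energy method (cf.\ \cite{Kato}) gives for each $u_0\in H^N$ a unique maximal solution $u\in C([0,T^*);H^N)$, whose $H^N$ norm is unbounded if $T^*<\infty$. It satisfies
\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+2\int_0^t\|\ell(D)^{1/2}u\|_{L^2}^2\,dt'=\|u_0\|_{L^2}^2.
\end{equation}

There are two natural candidates for the threshold of global regularity. The $L^\infty$ norm is critical at $\al=1$, which is the known threshold for the fractional Laplacian. The energy is critical at $\al=1+n/2$. Our main result shows that blow-up occurs in the whole range between them.

\begin{theorem}[stable blow-up]\label{thm.main}
Let $n\ge1$, $1<\al<1+n/2$ and $\eta>0$. Let $\ell_0\ge0$ be even, continuous, and comparable to $|\xi|^\al$ for $|\xi|\ge1$. There is an even continuous symbol $\ell$ with the following properties.
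\begin{itemize}
\item[(i)] $c\,\ell_0\le\ell\le\ell_0$ for some $c>0$. Moreover $\ell=\ell_0$ outside a subset of $\{|\xi|\ge1/\eta\}$ which fills at most the fraction $\eta$ of each ball centered at $0$.
\item[(ii)] If $|\nabla^k\ell_0|\le C_k|\xi|^{\al-k}$ for $|\xi|\ge1$ and all $k$, then $\ell$ obeys estimates of the same form.
\item[(iii)] For all $u_0$ in a nonempty open subset of $H^N(\R^n)$, the solution of \eqref{eq} satisfies
\[
T^*<\infty,\qquad \int_0^{T^*}\|u(t)\|_{L^\infty}^{\frac{\al}{\al-1}}dt=\infty,\qquad
\sup_{t<T^*}\|u(t)\|_{\dot B^{1+n/2-\al}_{2,\infty}}<\infty .
\]
\end{itemize}
\end{theorem}

By density, the open set contains data in $C_c^\infty$. The singularity is not a shock, since $u$ itself becomes unbounded. For the model \eqref{CP} we obtain the following classification.

\begin{theorem}[sharp threshold]\label{thm.class}
Let $n\ge1$.
\begin{itemize}
\item[(i)] If $s\le\frac{2-n}4$ or $s=0$, then $T^*=\infty$ for every admissible $m$ and every $u_0\in H^N$.
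\item[(ii)] If $\frac{2-n}4<s<\frac12$ and $s\ne0$, there is an admissible $m\in C^\infty$ with $|\nabla^km|\le C_k(1+|\xi|)^{2-k}$ for all $k$, for which an open set of data in $H^N$ leads to $L^\infty$ blow-up in finite time.
\item[(iii)] If $s>\frac12$, then for every admissible $m$ that is even in $\xi_1$ there is $u_0\in C_c^\infty$ with $T^*<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The new part is (ii); parts (i) and (iii) follow from known methods. The index $s=0$ is special because $P_0$ is the identity whatever $m$ is. We do not decide the index $s=\frac12$, and we treat only the quadratic flux. The symbols that we construct are not monotone, and for $n\ge2$ they are not radial. The constant $c$ in Theorem \ref{thm.main} is very small.
\end{remark}

\subsection{Applications and related literature}
Take $\ell_0=|\xi|^\al$ with $0<\al\le2$, so that \eqref{eq} with $\ell=\ell_0$ is the fractal Burgers equation. In one dimension, Biler, Funaki and Woyczy\'nski \cite{BFW} reached $\al>3/2$ by energy estimates. The maximum principle gives global regularity for all $\al>1$ \cite{DGV}, and also for $\al=1$ \cite{KNS,DDL,CV}. Extensions to more general positive kernels, and to convolution perturbations of the fractional Laplacian, are in \cite{DKSV,AD}. Gradient blow-up for $\al<1$ was proved in \cite{ADV,KNS,DDL}, and for general multipliers of order below one by Oh and Pasqualotto \cite{OP}. Our proof of Theorem \ref{thm.class}(iii) adapts Miller's argument \cite{Mi1}, which is related to that of \cite{DDL}. We know of no published example of blow-up for \eqref{eq} with elliptic dissipation of order greater than one.

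Theorem \ref{thm.main} shows that, in one dimension, the exponent $3/2$ cannot be lowered by any argument that uses only the order, ellipticity and smoothness of the symbol. It also shows that global regularity is not monotone in the dissipation. Indeed, if $1<\al\le2$ and $\al<1+n/2$, all solutions are global for both $c|\xi|^\al$ and $|\xi|^\al$, while a symbol between them produces blow-up. For $n\ge3$ this includes $\al=2$. Thus the viscous Burgers equation can be made singular by changing the viscosity by a bounded factor on a sparse set of high frequencies. The Cahn--Hilliard index $s=-1$ discussed in \cite{DRZ} falls under Theorem \ref{thm.class}(ii) exactly when $n\ge7$.

The order $1+n/2$ is the analogue of the Lions exponent for the Navier--Stokes equations. The closest precedent for our result is Tao's blow-up for an averaged Navier--Stokes equation \cite{Tao}, in which the dissipation is kept and the nonlinearity is redesigned. From that paper we take the idea of a cascade in which each transfer of energy is delayed by the amplification of a small seed. Cascades of this kind in shell models are studied in \cite{Pal,CDP}. Miller \cite{Mi2} proved blow-up for Euler and hypodissipative Navier--Stokes equations restricted to a set of Fourier modes. That strong damping acts like such a restriction is a familiar idea; see \cite{Fr}. Successive amplification of oscillatory layers is used for forced fluid equations in \cite{CMZ}; for the recent blow-up result of OpenAI for the forced Navier--Stokes equations, see \cite{LR}. None of these results is used below.

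In \eqref{eq} there is no force, no vector structure and no freedom in the interaction coefficients. In addition, to approach $\al=1+n/2$, the energy must concentrate in space at almost the largest rate that the uncertainty principle allows. We proceed as follows. The symbol is small on a family of small balls in frequency space and very large elsewhere. At level $j$ the balls carry a wave packet of frequency $K^j$, called the \emph{pump}, and a \emph{ladder} of packets with frequencies $(k-\ep)K^j$, $0\le k\le K$. The pump makes the ladder linearly unstable, and the product of two much older pumps gives the ladder a tiny \emph{seed}. During the long amplification of this seed, the ladder concentrates at the point where the pump is strongest. A short pulse follows, in which the two ends of the ladder generate the pump of frequency $K^{j+1}$. Because its source is almost a point, the new pump has a fixed shape, and errors do not accumulate from level to level.

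\subsection{Notations and arrangement of the paper}
We write $\BB(y,r)$ for a closed ball. Except in Sections \ref{sec.rest} and \ref{sec.app.en}, we assume $1<\al<1+n/2$ and put
\[
\be=1+\frac n2-\al\in\Big(0,\frac n2\Big),\qquad
\|u\|_X=\sup_{R>0}R^\be\|\hat u\|_{L^2(|\xi|\ge R)}.
\]
This norm is equivalent to that of $\dot B^\be_{2,\infty}$, and $\|u\|_X\le C\|u\|_{H^N}$.

Envelopes of wave packets are functions of a variable $y\in\R^n$. Let $Q_\rho$ be the Fourier projection onto $\BB(0,\rho)$, and let $\CQ=Q_1L^2$. Let $\chi(y)$ be the average of $e^{\ii y\cdot\xi}$ over $|\xi|\le1$, and put $\chi_y=\chi(\cdot-y)$. We multiply the Lebesgue measure $dy$ by a constant so that $\int\chi^2dy=1$, and write $\|\cdot\|$ for the norm of $L^2(dy)$. Then
\begin{equation}\label{PW}
Q_1g=\int g(y)\chi_y\,dy,\qquad \|\chi_y-\chi_{y'}\|\le|y-y'|,\qquad
\sup|\nabla^ka|\le\|a\|\quad(a\in\CQ,\ k\ge0).
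\end{equation}

Section \ref{sec.lin} analyzes one ladder. Section \ref{sec.env} proves that an infinite system for the envelopes has a cascade, even in the presence of small errors. Section \ref{sec.non} derives this system from \eqref{eq} and proves both theorems. Three auxiliary lemmas are in the Appendix.

\section{Growth property of linearized solutions}\label{sec.lin}

Let $K\ge4$ be an even integer, let $\ga>0$, and set
\begin{gather*}
h=K^{\al-1-n},\qquad q=K^{-1/2},\qquad \om=hK^{\al-1}=K^{-2\be},\\
\ga_1=h^2,\qquad \ga_2=\dots=\ga_{K-1}=\ga,\qquad \ga_K=1/q.
\end{gather*}
For $0<\ep<\frac12$ put $\ka_k=k-\ep$. Given $a,b\in\C$, let $z'=\bL(a,b)z$ denote the following system for $z=(z_0,\dots,z_K)$, in which $z_{K+1}=0$:
\begin{equation}\label{lad}
\begin{split}
z_0'&=h\bar az_1+\om\bar bz_K-\tfrac14z_0,\\
z_k'&=\frac{\ka_k}\ep\big\{h(az_{k-1}-\bar az_{k+1})+\mathbf 1_{k=K}\,\om bz_0-\ga_kz_k\big\},\qquad1\le k\le K.
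\end{split}
\end{equation}
We shall see that this is the linearization of \eqref{eq} at two waves of frequencies $1$ and $K$, restricted to the frequencies $\ka_k$. The ladder acts back on these two waves through
\[
\CF(z)=hq\sum_{k=0}^{K-1}z_{k+1}\bar z_k,\qquad \CH(z)=q^{-1}z_K\bar z_0.
\]

The matrix acting on $(z_1,\dots,z_K)$ inside the braces is a skew-Hermitian matrix minus a positive diagonal one. Hence the braces vanish exactly when $z=z_0R(a,b)$, where $R=(1,R_1,\dots,R_K)$ is smooth in $(a,b)$ and independent of $\ep$. Define
\[
\si(a,b)=h\bar aR_1+\om\bar bR_K,\qquad F(a,b)=\CF(R),\qquad H(a,b)=\CH(R).
\]

\begin{lemma}\label{lem.lin}
One can fix $K$ and $\ga$ so that the following hold.
\begin{itemize}
\item[(i)] $\re\si(a,b)\le\frac18$ for $|a|\le\frac13$ and $|b|\le4$.
\item[(ii)] $\si(a,0)=\si_0(|a|)$ is real, $\si_0(2)>3$, and $\si_0(A)-\si_0(A')\ge c(A-A')$ for $2\le A\le3$ and $0\le A'\le A$.
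\item[(iii)] For $A_0\in\C$ with $2\le|A_0|\le3$, the solution of
\begin{equation}\label{pulse}
\frac{dA}{d\theta}=-F(A,B),\quad\frac{dB}{d\theta}=-H(A,B),\quad\frac{dI}{d\theta}=2\re\si(A,B)-\frac12
\end{equation}
with data $(A_0,0,0)$ exists on $[0,13]$ and satisfies $|A|,|B|\le\frac72$ and $I\le6$ there. The function $I$ has exactly two zeros $0$ and $\Theta$, both simple, and is positive between them. Moreover
\[
8<\Theta<12,\qquad\tfrac15<|A(\Theta)|<\tfrac14,\qquad2<|B(\Theta)|<3.
\]
\end{itemize}
\end{lemma}

By compactness, all strict inequalities in (iii) hold uniformly in $A_0$.

\begin{proof}
Multiply the $k$th brace, evaluated at $z=R$, by $\bar R_k$, sum over $k$ and take real parts. This gives $\re\si=\sum_{k\ge1}\ga_k|R_k|^2\ge h^2|R_1|^2+q^{-1}|R_K|^2$. The Cauchy--Schwarz inequality in the definition of $\si$ then yields
\begin{equation}\label{gain}
\re\si(a,b)\le|a|^2+q\om^2|b|^2.
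\end{equation}
So (i) holds for large $K$.

Replacing $(a,b)$ by $(e^{\ii\phi}a,e^{\ii K\phi}b)$ multiplies $R_k$ by $e^{\ii k\phi}$. It leaves $\si$ unchanged and multiplies $F$ and $H$ by $e^{\ii\phi}$ and $e^{\ii K\phi}$. All these functions are real for real $a,b$. It is therefore enough to consider real $(A,B)\in[\frac1{10},4]\times[-4,4]$ and $A_0\in[2,3]$.

First let $\ga=0$. The equations with $2\le k\le K-1$ give $R_1=R_3=\dots=R_{K-1}$ and $R_2=R_4=\dots=R_K$. The other two have the unique solution
\[
hR_1=A(1-R_2),\qquad R_2=q\,\frac{A^2+\om B}{1+qA^2}.
\]
Thus
\[
\si=A^2(1-R_2)+\om BR_2,\quad F=qA(1-R_2)\big(1+(K-1)R_2\big),\quad H=R_2/q.
\]
We have $q^2K=1$, and $\om\to0$ as $K\to\infty$ because $\be>0$. Hence $(\si,F,H)\to(A^2,A^3,A^2)$ uniformly on the rectangle. For these limits the solution of \eqref{pulse} is
\[
A=(A_0^{-2}+2\theta)^{-1/2},\qquad B=-\tfrac12\log(1+2A_0^2\theta),\qquad I=-2B-\tfrac12\theta.
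\]
Here $I$ is strictly concave, $I(8)\ge\log65-4>0$ and $I(12)\le\log217-6<0$. So $8<\Theta<12$, $|B(\Theta)|=\Theta/4$ and $16<A(\Theta)^{-2}<25$. On $[0,13]$ we have $\frac16<A\le3$ and $2|B|\le\log235<6$. All assertions of (iii) hold, and they persist under small $C^1$ perturbations of the solution.

Fix $K$ so large that (i) holds, that (iii) holds for $\ga=0$, and that $4/(1+4q)>3$. For $\ga=0$ we have $\si_0(A)=A^2/(1+qA^2)$. Since the linear system for $R$ is invertible at $\ga=0$, its solution depends smoothly on $(A,B,\ga)$ up to $\ga=0$. For small $\ga>0$ we therefore keep (iii), the inequality $\si_0(2)>3$, and $\si_0'>0$ on $[1,3]$. Finally $\si_0\le1$ on $[0,1]$ by \eqref{gain}, and (ii) follows.
\end{proof}

\section{Nonlinear envelope system}\label{sec.env}

From now on $K$ and $\ga$ are fixed. We choose three further parameters in this order: a small $r>0$, a large integer $J\ge2$, and a much larger integer $J'\ge2J+2$. Set
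\begin{gather*}
\ep=K^{-J}+K^{-J'},\qquad\mu=h(\ep q)^{-1/2}K^{-(\al-1)(J+J')},\\
G=\log(1/\mu),\qquad\nu=G^{-2},\qquad\la_j=K^{\al j}.
\end{gather*}
The constants $C,c$ and those in $O(\cdot)$ do not depend on $r,J,J'$. Constants $C_r$ may depend on $r$, and constants $C_J$ on $r$ and $J$. No constant depends on the level $j$. Thus $C_r\ep$ is as small as we wish. Since $\al>1$, we have $\mu\to0$ as $J'\to\infty$. So $C_J\nu G$ is also as small as we wish, and $C_J\mu^{d}\le\nu^4$ for any $d>0$ independent of $J'$.

A prime on a quantity of level $j$ means $\la_j^{-1}\pa_t$. The unknowns are the pumps $a_j(t)\in\CQ$, $j\ge-J'$. For $j\ge0$ put
\[
b_j(y)=a_{j+1}(Ky),\quad\bL_j=\bL(a_j,b_j),\quad
f_j(y)=-\overline{a_{j-J}(K^{-J}y)\,a_{j-J'}(K^{-J'}y)}.
\]
The ladder $z_j=(z_{j,0},\dots,z_{j,K})$ is defined, for each $y$, by the linear equation
\begin{equation}\label{env.z}
z_j'=\bL_jz_j+(\mu f_j,0,\dots,0),\qquad z_j|_{t=0}=0.
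\end{equation}
We set $z_j=0$ for $j<0$. The equation for the pumps is
\begin{equation}\label{env.a}
a_j'=-\int\CF(z_j(y))\chi_y\,dy-K^{-\al}\int\CH(z_{j-1}(y))\chi_{Ky}\,dy-\nu a_j+g_j,
\end{equation}
where $g_j$ is an error term. The reference data are
\[
a_j^{\rm in}=\tfrac14\chi\ \ (j<0),\qquad a_0^{\rm in}=\tfrac52\chi,\qquad a_j^{\rm in}=0\ \ (j>0).
\]

\begin{theorem}[cascade]\label{thm.env}
There is $C_*$ such that the following holds for all large $J$, and all $J'$ large enough in terms of $J$. Let $0<T\le\infty$, and let $a_j\in C^1([0,T);\CQ)$ solve \eqref{env.z}--\eqref{env.a} with
\[
\|g_j\|\le\nu^3,\qquad\|a_j(0)-a_j^{\rm in}\|\le\nu^2.
\]
Suppose that $\|a_j\|\to0$ as $j\to\infty$, uniformly on compact subsets of $[0,T)$. Then $T\le2G$, $\|a_j\|\le4$, $\|z_j\|\le C_*$, and
\begin{equation}\label{quiet}
\|a_j(t)\|+\|a_{j+1}(t)\|\le2\nu\qquad\text{whenever }j\ge0\text{ and }\la_{j-1}(T-t)>2G.
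\end{equation}
\end{theorem}

\subsection{Uniform a priori estimates}
For small $\ep$ all damping rates in \eqref{lad} are at least $\frac14$, so
\begin{equation}\label{diss}
\re(\bL_jz\cdot\bar z)\le\big(-\tfrac14+C_J(\|a_j\|+\|a_{j+1}\|)\big)|z|^2.
\end{equation}
It follows that $\|z_j\|\to0$ as $j\to\infty$, uniformly on compact subsets of $[0,T)$. Continuity arguments can therefore be applied to all levels at once. Put $E_j=z_j-z_{j,0}R(a_j,b_j)$, and let $T_1\in(0,T]$ be the largest time such that
\begin{equation}\label{apriori}
\|a_j\|\le4,\qquad\|z_{j,0}\|\le3,\qquad\|E_j\|\le1\qquad\text{on $[0,T_1)$ for all }j.
\end{equation}
All estimates in this section are asserted for $t<T_1$ only. From \eqref{apriori}, \eqref{env.a} and \eqref{PW},
\begin{equation}\label{slow}
\|z_j\|\le C_*,\qquad|a_j'|+|b_j'|\le C,\qquad|f_j'|\le CK^{-\al J}\le C\ep.
\end{equation}

We use two kinds of seminorm $\CN$. The first is the modulus at a point $y$, and then we put $M=16$. The second is the norm of $L^2(\Omega)$ for a measurable set $\Omega$, and then we put $M=16K^{nJ/2}$. In both cases $\CN(f_j)\le M$.

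\begin{lemma}\label{lem.slave}
For $j\ge0$,
\begin{gather}
z_{j,0}'=\big(\si(a_j,b_j)-\tfrac14\big)z_{j,0}+\mu f_j+O(|E_j|),\label{red}\\
\CN(E_j)\le C\ep\big(\CN(z_{j,0})+\mu M\big).\label{cone}
\end{gather}
If $\re\si(a_j,b_j)-\frac14\le\zeta$ at the point or on the set that defines $\CN$, then
\begin{equation}\label{grow}
\CN(z_{j,0})'\le(\zeta+C\ep)\CN(z_{j,0})+2\mu M.
\end{equation}
One may always take $\zeta=C$, and one may take $\zeta=-\frac18$ when $\|a_j\|\le\frac13$.
\end{lemma}

\begin{proof}
Equation \eqref{red} is the first line of \eqref{env.z}. Drop the index $j$. For $k\ge1$, with $E_0=E_{K+1}=0$,
\[
E_k'=\frac{\ka_k}\ep\big\{h(aE_{k-1}-\bar aE_{k+1})-\ga_kE_k\big\}-(R_kz_0)'.
\]
Use the equivalent norm $|E|^2=\sum|E_k|^2/\ka_k$. The terms containing $a$ cancel in its derivative, and \eqref{slow} gives
\[
|E|'\le-c\ep^{-1}|E|+C(|z_0|+|E|+\mu|f|).
\]
The function $U=\CN(z_0)+\mu M$ satisfies $|U'|\le C(U+\CN(E))$. Hence $Y=\CN(E)/U$ satisfies $Y'\le-c\ep^{-1}Y+C(1+Y)^2$ and $Y(0)=0$. This proves \eqref{cone}. The remaining assertions follow from \eqref{red} and Lemma \ref{lem.lin}(i).
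\end{proof}

\begin{lemma}\label{lem.quiet}
Let $j\ge0$. If $\|z_j\|\le\nu^2$ on $[0,t]$, then $\|a_i\|\le\nu$ and $\CN(z_{i,0})\le C\mu M$ on $[0,t]$ for all $i>j$.
\end{lemma}

\begin{proof}
Let $i=j+1$. As long as $\|a_i\|\le\frac13$, Lemma \ref{lem.slave} gives $\CN(z_{i,0})\le C\mu M$ and $\|z_i\|\le C_J\mu\le\nu^2$. Then $\|a_i\|'\le-\nu\|a_i\|+C\nu^4+\nu^3$, so $\|a_i\|\le3\nu^2\le\nu$. These bounds therefore hold on all of $[0,t]$. Now repeat with $i$ in place of $j$.
\end{proof}

The next lemma will prevent cancellation between the ladder and its seed.

\begin{lemma}\label{lem.sign}
Let $W_j=\re(z_{j,0}\bar f_j)$. At each $(y,t)$ where $|f_j|\ge\frac1{50}$, $|z_{j,0}|\le C_r\mu$ and $\|a_{j+1}\|\le\nu$,
\[
W_j'\ge\big(\si_0(|a_j|)-\tfrac14\big)W_j+c\mu.
\]
\end{lemma}

\begin{proof}
We have $\si(a_j,b_j)=\si_0(|a_j|)+O(\nu)$. By \eqref{slow}--\eqref{cone}, $W_j'$ differs from $(\si_0(|a_j|)-\frac14)W_j+\mu|f_j|^2$ by at most $C_r(\ep+\nu)\mu$.
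\end{proof}

\subsection{Transfer from one level to the next}
We construct times $0=t_0<t_1<\cdots$ and points $y_0,y_1,\dots$. For $i<0$ put $t_i=0$ and $y_i=0$. With $c_0$ from Lemma \ref{lem.peak}, the induction hypothesis $(S_j)$ consists of three statements.
\begin{itemize}
\item[(a)] The number $A_j=a_j(y_j,t_j)$ satisfies $2\le|A_j|\le3$, and at time $t_j$
\[
\|a_j-A_j\chi_{y_j}\|\le\sqrt r,\qquad|a_j(y)|\le|A_j|-c_0\min\{1,|y-y_j|^2\}.
\]
\item[(b)] $\CN(z_{j,0})\le e^{1/r^5}\mu M$ on $[0,t_j]$ for every $\CN$, and $W_j(\cdot,t_j)\ge0$ on $\BB(y_j,1)$.
\item[(c)] For $i<j$ we have $\la_i(t_{i+1}-t_i)\le G$ and $|y_{i+1}-Ky_i|\le\sqrt r$, and at time $t_{i+1}$
\[
\|z_{i,0}\|^2\le r^3,\qquad\|a_i\|\le\tfrac3{10},\qquad|a_i(y_i)|\ge\tfrac15.
\]
\end{itemize}
The assumption on the data and Lemma \ref{lem.peak} give $(S_0)$.

\begin{lemma}\label{lem.step}
Assume $(S_j)$ with $t_j<T_1$. There is $t_{j+1}\in(t_j,T_1]$ with $\la_j(t_{j+1}-t_j)\le G$ such that either $t_{j+1}=T_1$ or $(S_{j+1})$ holds. On $[t_j,t_{j+1})$,
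\begin{equation}\label{better}
\|a_i\|\le\tfrac{15}4,\quad\|z_{i,0}\|^2\le7,\quad\|E_i\|\le\tfrac12\quad\text{for all }i,
\qquad\|a_i\|\le\nu\quad\text{for }i\ge j+2.
\end{equation}
\end{lemma}

\begin{proof}
We use the time $\tau=\la_j(t-t_j)$, restricted to $\tau\le G$. If $T_1$ arrives before the stopping times defined below, we put $t_{j+1}=T_1$; the estimates remain valid up to that time.

\smallskip\noindent\emph{Step 1: the earlier levels.}
Let $i<j$. By (c), the interval $[t_{i+1},t_j+G/\la_j]$ has length at most $G/\la_i$. We claim that on this interval
\begin{equation}\label{spent}
\|a_i\|\le\tfrac13,\qquad|a_i(y_i)|\ge\tfrac16,\qquad\sup\|z_i\|^2+\la_i\int\|z_i\|^2dt\le Cr^3.
\end{equation}
As long as $\|a_i\|\le\frac13$, Lemma \ref{lem.slave} gives $\|z_i\|\le Cr^{3/2}e^{-\la_i(t-t_{i+1})/10}+C_J\mu$. This implies the last bound, with a constant independent of $i$. If \eqref{spent} is known for $i-1$, then \eqref{env.a} shows that $a_i$ changes by at most $C(r^3+\nu G)$. The claim follows by continuity and induction on $i$, starting from $i=-J'$.

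By (c) again, $|K^{i-j}y_j-y_i|\le\sqrt r$. Hence $|a_i|\ge\frac17$ on $\BB(K^{i-j}y_j,2K^{-J})$. Since $J\ge2$, we obtain for $0\le\tau\le G$
\begin{equation}\label{seed}
|f_j|\ge\tfrac1{50}\ \text{ on }\BB(y_j,1),\qquad|f_{j+1}|\ge\tfrac1{50}\ \text{ on }\BB(Ky_j,2).
\end{equation}

\smallskip\noindent\emph{Step 2: amplification and concentration.}
Put
\[
I(\tau)=\|z_{j,0}\|^2,\qquad\theta(\tau)=\int_0^\tau I\,d\tau'.
\]
Let $\tau_*$ be the first time at which $\theta=r^3$, or $\tau_*=G$ if there is none. By (b) and \eqref{grow},
\begin{equation}\label{crude}
\CN(z_{j,0})\le C_r\mu Me^{C\tau},\qquad\text{and so}\qquad\tau_*\ge cG.
\end{equation}
Lemma \ref{lem.quiet} applies on $[0,t_j]$. On $[0,\tau_*]$ we have $\int\|z_j\|^2d\tau\le Cr^3$. Also $\CN(z_{j+1,0})\le C\mu M$ as long as $\|a_{j+1}\|\le\frac13$. Using \eqref{env.a}, \eqref{spent} and continuity, we find on $[0,\tau_*]$
\begin{equation}\label{frozen}
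\|a_j-a_j(t_j)\|+\|a_{j+1}\|\le Cr^3,\qquad\CN(z_{j+1,0})\le C\mu M.
\end{equation}
Let $\zeta=\si_0(|A_j|)-\frac14$, so that $\frac{11}4\le\zeta\le9$, and let $\Omega=\R^n\setminus\BB(y_j,r)$. By (a), \eqref{frozen} and Lemma \ref{lem.lin}(ii), on $[0,\tau_*]$
\begin{equation}\label{gap}
\re\si-\tfrac14\ge\zeta-Cr^3\ \text{ on }\BB(y_j,r^3),\qquad
\re\si-\tfrac14\le\zeta-cr^2\ \text{ on }\Omega,
\end{equation}
where $\si=\si(a_j,b_j)$.

Fix $y\in\BB(y_j,r^3)$. On an interval $[0,\tau_0]$ of fixed length, the hypotheses of Lemma \ref{lem.sign} hold by \eqref{seed}, \eqref{crude} and Lemma \ref{lem.quiet}. Since $W_j\ge0$ at $\tau=0$ and $\si_0(|a_j(y)|)>\frac14$, we get $W_j\ge c\mu\tau$ there. Choose the constant $\tau_0$ so that this forces $|z_{j,0}(y)|\ge33\mu$ at $\tau=\tau_0$. By \eqref{red}, \eqref{cone} and \eqref{gap},
\[
|z_{j,0}|'\ge(\zeta-Cr^3)|z_{j,0}|-32\mu\ge(\zeta-Cr^3)\big(|z_{j,0}|-32\mu\big).
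\]
Thus $|z_{j,0}|\ge\mu e^{(\zeta-Cr^3)(\tau-\tau_0)}$ on $\BB(y_j,r^3)$ for $\tau_0\le\tau\le\tau_*$. Since $\|z_{j,0}\|\le3$, it follows that
\begin{equation}\label{time}
\mu e^{(\zeta-Cr^3)\tau}\le C_r\quad\text{on }[0,\tau_*].
\end{equation}
In particular $\tau_*\le G/2$. On $\Omega$ the growth is slower. By (b), \eqref{grow}, \eqref{gap} and \eqref{time},
\begin{equation}\label{out}
\|z_{j,0}\|_{L^2(\Omega)}\le C_J\mu e^{(\zeta-cr^2)\tau}\le C_J\mu^{c'r^2}\quad\text{on }[0,\tau_*].
\end{equation}

\smallskip\noindent\emph{Step 3: the pulse.}
Apply \eqref{grow} with $\zeta=C$ for an additional time $r^{-4}$, starting from \eqref{frozen} and \eqref{out}. On $[0,\tau_*+r^{-4}]$ this gives
\begin{equation}\label{still}
\|z_j\|_{L^2(\Omega)}\le\nu,\qquad\CN(z_{j+1,0})\le Ce^{C/r^4}\mu M\le e^{1/r^5}\mu M.
\end{equation}
In particular $\|z_{j+1}\|\le\nu^2$ from $t=0$ up to the end of this interval, and Lemma \ref{lem.quiet} controls all levels $i\ge j+2$.

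Put $A=a_j(y_j)$ and $B=b_j(y_j)$. On $\BB(y_j,r)$ we have $(a_j,b_j)=(A,B)+O(r)$, $\chi_y=\chi_{y_j}+O(r)$ and $\chi_{Ky}=\chi_{Ky_j}+O(r)$. Moreover
\[
\CF(z_j)=F(a_j,b_j)|z_{j,0}|^2+O(|z_{j,0}||E_j|+|E_j|^2),
\]
and likewise for $\CH$, while $\|E_j\|\le C\ep\sqrt I+C_J\mu$. So \eqref{env.a}, \eqref{red} and \eqref{still} give
\begin{equation}\label{ode}
\begin{split}
da_j/d\tau&=-I\,\big(F(A,B)\chi_{y_j}+O(r)\big)+O(\nu+\|z_{j-1}\|^2),\\
da_{j+1}/d\tau&=-I\,\big(H(A,B)\chi_{Ky_j}+O(r)\big)+O(\nu),\\
dI/d\tau&=I\,\big(2\re\si(A,B)-\tfrac12+O(r)\big)+O(\nu),
\end{split}
\end{equation}
where the first two equations hold in $\CQ$. At $\tau=0$ we have $(A,B,I)=(A_j,0,0)+O(\nu)$.

Let $(A^*,B^*,I^*)$ solve \eqref{pulse} with data $(A_j,0,0)$. Evaluate the first two equations of \eqref{ode} at $y_j$ and $Ky_j$, use \eqref{spent}, and apply Gronwall's inequality with the measure $d\theta=I\,d\tau$. As long as $\theta\le13$, this gives $(A,B)=(A^*,B^*)(\theta)+O(r)$. Inserting this in \eqref{ode} and integrating,
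\begin{equation}\label{track}
\begin{gathered}
a_j=a_j(t_j)+(A^*(\theta)-A_j)\chi_{y_j}+O(r),\qquad a_{j+1}=B^*(\theta)\chi_{Ky_j}+O(r),\\
I=I^*(\theta)+O(r\theta+\nu G).
\end{gathered}
\end{equation}
By Lemma \ref{lem.lin}(iii), $I\ge c\theta$ while $r^3\le\theta\le7$. Also $\theta$ cannot reach $13$, because $I^*(13)\le-c$ and $I\ge0$.

Let $t_{j+1}$ be the first time at which $\theta\ge7$ and $I=r^3$. From $\tau_*$ until then, $d\theta/d\tau\ge cr^3$. So it occurs at some $\tau\le\tau_*+Cr^{-3}<\tau_*+r^{-4}\le G$. The bounds \eqref{better} follow from \eqref{spent}, \eqref{still}, \eqref{track}, \eqref{cone} and Lemma \ref{lem.quiet}.

At time $t_{j+1}$ we have $I^*(\theta)=O(r)$, and hence $\theta=\Theta+O(r)$. By (a), \eqref{track} and Lemma \ref{lem.lin}(iii), at this time $\|a_j\|\le\frac14+C\sqrt r\le\frac3{10}$, $|a_j(y_j)|\ge\frac15$, and
\[
a_{j+1}=B^*(\Theta)\chi_{Ky_j}+O(r).
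\]
Lemma \ref{lem.peak} provides a point $y_{j+1}=Ky_j+O(r)$. Since $Cr\le\sqrt r$, parts (a) and (c) of $(S_{j+1})$ follow. The bound in (b) follows from \eqref{still} and, on $[0,t_j]$, from Lemma \ref{lem.quiet}.

\smallskip\noindent\emph{Step 4: the sign of the next ladder.}
Let $y\in\BB(y_{j+1},1)\subset\BB(Ky_j,2)$. By \eqref{seed}, \eqref{still} and \eqref{better}, Lemma \ref{lem.sign} applies to $W_{j+1}(y)$ on $[t_j,t_{j+1}]$. We have $W_{j+1}\ge-C\mu$ at $\tau=0$. For $\tau\le\tau_*$ we have $\si_0(|a_{j+1}|)<\frac14$ by \eqref{frozen}, so $W_{j+1}'\ge c\mu$ whenever $W_{j+1}\le0$. As $\tau_*\ge cG$, the function $W_{j+1}$ is nonnegative at $\tau=\tau_*$. It stays nonnegative up to $t_{j+1}$ by Lemma \ref{lem.sign}. This completes $(S_{j+1})$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm.env}:}
Apply Lemma \ref{lem.step} repeatedly. Either some $t_{j+1}$ equals $T_1$, or the sequence $t_j$ is infinite. In the second case $\|a_j(t_j)\|\ge2$ for all $j\ge0$, which forces $t_j\to T$ and $T_1=T$. In both cases the intervals $[t_j,t_{j+1})$ cover $[0,T_1)$. Since \eqref{better} strictly improves \eqref{apriori}, we conclude that $T_1=T$.

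If $t\in[t_k,t_{k+1})$, then $T-t\le\sum_{i\ge k}G/\la_i\le2G/\la_k$. In particular $T\le2G$. If moreover $\la_{j-1}(T-t)>2G$, then $j\ge k+2$, and \eqref{quiet} follows from \eqref{better}.\qed

\section{Nonlinear Cauchy problem}\label{sec.non}

\subsection{Blow-up for $1<\al<1+n/2$}

\subsubsection{Construction of the symbol}
The \emph{pump frequencies} are $\pm K^j$ with $j\ge-J'$. The \emph{ladder frequencies} are $\pm\ka_kK^j$ with $j\ge0$ and $0\le k\le K$. In both cases we call $j$ the level.

\begin{lemma}\label{lem.res}
These frequencies are distinct. Up to order and a common sign, the only triples of them with sum zero, repetitions being allowed, are
\begin{gather*}
\text{\rm(T1)}\ \ (\ka_{k+1}K^j,-\ka_kK^j,-K^j),\qquad
\text{\rm(T2)}\ \ (\ka_KK^j,-\ka_0K^j,-K^{j+1}),\\
\text{\rm(T3)}\ \ (\ka_0K^j,K^{j-J},K^{j-J'}).
\end{gather*}
\end{lemma}

\begin{proof}
We have $\ka_kK^j=-K^{j-J'}\iota_k$ with $\iota_k=1+K^{J'-J}-kK^{J'}$. The integers $\iota_k$ are distinct, congruent to $1$ modulo $K$, and larger than $K^{J+1}$ in modulus. So each frequency has a unique form $\pm K^l\iota$ with $\iota\in\{1,\iota_0,\dots,\iota_K\}$.

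Suppose that three frequencies have sum zero. Divide by the smallest $K^l$ and reduce modulo $K\ge4$. This shows that the smallest $l$ occurs exactly twice, with opposite signs. Hence $\iota-\iota'=\pm K^l\iota''$ for some $l\ge1$. Up to sign, the possible differences are
\[
\iota_k-\iota_{k'}=(k'-k)K^{J'},\qquad\iota_k-1=(1-kK^J)K^{J'-J}.
\]
The factors in parentheses have modulus at most $K^{J+1}$, so $\iota''=1$. In the first case $|k-k'|\in\{1,K\}$, which gives (T1) or (T2). In the second case $k=0$, which gives (T3).
\end{proof}

After $J'$ we choose a large $\rho$, then a small $\de>0$, and finally a large $\La$. Constants $C_\de,c_\de$ may depend on all parameters except $\La$. To a frequency $p$ of level $j$ attach the ball
\[
\CB_p=\BB\big((p,0,\dots,0),\rho_p\de K^j\big),
\]
where $\rho_p=1$ for a pump and $\rho_p=\rho$ for a ladder frequency. There are finitely many frequencies up to multiplication by powers of $K$, so for small $\de$ the doubled balls are disjoint. Define $d_p=d_{-p}$ by
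\[
d_{K^j}=\nu\la_j,\qquad d_{\ka_0K^j}=\tfrac14\la_j,\qquad d_{\ka_kK^j}=\ep^{-1}\ka_k\ga_k\la_j\quad(k\ge1).
\]
Take a smooth radial function with values in $[0,1]$, equal to $1$ on the unit ball and supported in $\BB(0,1+1/\La)$. Let $\phi_p$ be its translate and dilate adapted to $\CB_p$. Put
\begin{equation}\label{symbol}
\ell=\sum_pd_p\phi_p+\Big(1-\sum_p\phi_p\Big)\ell_1,\qquad\ell_1(\xi)=\La^{1-\al}\ell_0(\La\xi).
\end{equation}
For $|\xi|\ge1/\La$ we have $\ell_1\ge c\La|\xi|^\al$. On the support of $\phi_p$ we have $c_\de|\xi|^\al\le d_p\le C_\de|\xi|^\al$. So for large $\La$ we have $d_p\le\ell\le\ell_1$ on this support. A final rescaling will turn $\ell_1$ into $\ell_0$.

\subsubsection{Equations for the envelopes}
Let $u$ solve \eqref{eq} with the symbol \eqref{symbol}. Write $u=v+w$, where $\hat v$ is the restriction of $\hat u$ to $\bigcup_p\CB_p$. Then $v=\sum_p\ii V_pe^{\ii px_1}$, with one term for each ball and $V_{-p}=-\bar V_p$. Define $a_j\in\CQ$ and $\tilde z_{j,k}\in Q_\rho L^2$ by
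\begin{equation}\label{ansatz}
\begin{split}
V_{K^j}&=h\ep^{-1}K^{(\al-1)j}a_j(\de K^jx,t),\\
V_{\ka_kK^j}&=h(q/\ep)^{1/2}K^{(\al-1)j}\tilde z_{j,k}(\de K^jx,t),
\end{split}
\end{equation}
and put $\tilde z_j=0$ for $j<0$. The $L^2$ norm of a $V_p$ of level $j$ is comparable to $K^{-\be j}$ times the norm of its envelope. Hence $\|v\|_X$ is comparable to $\sup_j(\|a_j\|+\|\tilde z_j\|)$, with constants $c_\de,C_\de$. Since $N>\be$, the envelopes tend to zero as $j\to\infty$, uniformly on compact subsets of $[0,T^*)$. They are $C^1$ in time.

\begin{lemma}\label{lem.env}
Suppose that at some time $\|a_j\|\le5$ and $\|\tilde z_j\|\le C_*+1$ for all $j$, and $\|w\|_X\le1$. Then at that time
\[
\|\tilde z_j'-Q_\rho(\bL_j\tilde z_j)-(\mu f_j,0,\dots,0)\|\le\CE,
\]
and \eqref{env.a} holds with $\tilde z$ in place of $z$ and with an error of norm at most $\nu^4+\CE$. Here $\CE=\CE_0(\de)+C_\de\|w\|_X$. The number $\CE_0(\de)$ is independent of $j$, $u$ and $\La$, and tends to $0$ as $\de\to0$ with $J,J',\rho$ fixed.
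\end{lemma}

\begin{proof}
Project \eqref{eq} onto a ball $\CB_p$ of level $j$ and use the normalization \eqref{ansatz}. The dissipation gives exactly the damping terms in \eqref{lad} and \eqref{env.a}. By Lemma \ref{lem.bil}, the projection of $\pa_{x_1}(vw+w^2/2)$ has $L^2$ norm at most $C_\de\la_jK^{-\be j}\|w\|_X$. Its contribution to the normalized equation is therefore at most $C_\de\|w\|_X$.

Now consider the part of $\pa_{x_1}(v^2/2)$ that comes from frequencies $p',p''$ of levels $i\le i'$, with envelopes $U',U''$. By the supports in frequency, it vanishes unless $i'\ge j-J-3$. In the variable $y=\de K^jx$ it is obtained from $U'(K^{i-j}y)U''(K^{i'-j}y)$ by a modulation, the projection $Q_{\rho_p}$, and a multiplier bounded by $C_JK^{(\al-1)(i+i'-2j)}$. We can estimate $U'$ in $L^\infty$, or use the $L^1\to L^2$ bound for $Q_{\rho_p}$. So its norm is at most
\begin{equation}\label{pair}
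C_J\min\big\{\rho_{p'}^{n/2}K^{(\al-1)(i-j)},\ \rho_p^{n/2}K^{-\be(i-j)}\big\}K^{-\be(i'-j)}.
\end{equation}
Since $\al>1$ and $\be>0$, these bounds are summable over $i$ and $i'\ge j-J-3$, uniformly in $j$ and $\de$. For fixed $i-j$ and $i'-j$, every term with $p'+p''\ne p$ vanishes once $\de$ is small, independently of $j$. The sum of all such terms therefore tends to zero with $\de$.

In the finitely many terms with $p'+p''=p$ we replace $\xi_1$ by $p$, at a cost that also tends to zero with $\de$. What remains in $\pa_tV_p$ is the projection of
\[
\frac p2\sum_{p'+p''=p}V_{p'}V_{p''}.
\]
By Lemma \ref{lem.res} we need only evaluate (T1)--(T3).

Let $p=\ka_kK^j$. The triples (T1) and (T2) contribute to $\tilde z_{j,k}'$ the projection of
\[
\frac{\ka_k}\ep\big\{h(a_j\tilde z_{j,k-1}-\bar a_j\tilde z_{j,k+1})
+\om(\mathbf 1_{k=K}b_j\tilde z_{j,0}-\mathbf 1_{k=0}\bar b_j\tilde z_{j,K})\big\},
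\]
where $\tilde z_{j,-1}=\tilde z_{j,K+1}=0$. Since $\ka_0=-\ep$, this agrees with \eqref{lad}. For $k=0$, the triple (T3) contributes $\mu f_j$, by the definition of $\mu$.

Let $p=K^j$. The triples (T1) contribute $-Q_1\CF(\tilde z_j)$ to $a_j'$. The triple (T2) contributes
\[
-hqK^{2-2\al}Q_1\big[(\tilde z_{j-1,K}\overline{\tilde z_{j-1,0}})(\cdot/K)\big]
=-K^{-\al}\int\CH(\tilde z_{j-1})\chi_{Ky}\,dy,
\]
by \eqref{PW} and $hqK^{2-\al+n}=qK=1/q$. A pump takes part in at most two triples (T3), with $(i-j,i'-j)$ equal to $(J-J',J)$ or $(J'-J,J')$. In both of them $\rho_p=\rho_{p'}=1$. So \eqref{pair} bounds their contribution by $C_J(K^{-(\al-1)J'}+K^{-2\be J'})$. This is independent of $\rho$ and $\de$, and is at most $\nu^4$ for large $J'$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm.main}:}
Let $u^{\rm in}$ be the real function with $w=0$, $\tilde z_j=0$ and $a_j=a_j^{\rm in}$. Its Fourier transform is bounded and compactly supported, so $u^{\rm in}\in H^N$. Let $u_0$ lie in a ball of $H^N$ about $u^{\rm in}$, whose radius is chosen last. Define $z_j$ by \eqref{env.z}, using the pumps $a_j$ of the solution $u$.

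Let $\eta_1\in(0,1)$ be chosen after $\de$ and before $\La$, so that $\CE_1=\CE_0(\de)+C_\de\eta_1$ is as small as we wish. Let $T\in(0,T^*]$ be the largest time such that on $[0,T)$, for all $j$,
\begin{equation}\label{boot}
\|a_j\|\le5,\qquad\|\tilde z_j\|\le C_*+1,\qquad\|\tilde z_j-z_j\|\le\nu^4,\qquad\|w\|_X\le\eta_1.
\end{equation}
By Lemma \ref{lem.env}, equation \eqref{env.a} holds with $\|g_j\|\le C\nu^4+\CE_1\le\nu^3$. Theorem \ref{thm.env} gives $T\le2G$, $\|a_j\|\le4$, $\|z_j\|\le C_*$ and \eqref{quiet}. This improves the first bound in \eqref{boot}. We now improve the others.

\smallskip\noindent\emph{The ladders.}
By \eqref{quiet}, the coefficient on the right of \eqref{diss} is at most $-\frac18$, except during a final time interval of length $2K^\al G/\la_j$, where it is at most $C_J$. Let $Y$ solve $Y'=\bL_jY+Z$, or let $Y=Q_\rho Y$ solve $Y'=Q_\rho(\bL_jY)+Z$. In both cases
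\[
\|Y\|\le C_1\big(\|Y(0)\|+\sup\|Z\|\big)\quad\text{on }[0,T),
\]
where $C_1$ depends on $J,J'$ but not on $j,\rho,\de,\La$. Apply this to $Y=\nabla_yz_j$, whose forcing is bounded by $C_J$. We get $\|(1-Q_\rho)z_j\|\le C_JC_1/\rho$. Next apply it to $Y=\tilde z_j-Q_\rho z_j$, whose forcing is $-Q_\rho(\bL_j(1-Q_\rho)z_j)$ plus a term of norm at most $\CE_1$. This gives
\[
\|\tilde z_j-z_j\|\le C_2\big(\rho^{-1}+\CE_1+\|\tilde z_j(0)\|\big),
\]
with $C_2$ independent of $j,\rho,\de,\La$. By the choice of $\rho$, $\de$, $\eta_1$ and the ball, the right side is at most $\nu^4/2$. Then also $\|\tilde z_j\|\le C_*+\frac12$.

\smallskip\noindent\emph{The remaining frequencies.}
On $[0,T)$ we have $\|u\|_X\le C_\de$. Let $\Sigma$ be a subset of the shell $\{R\le|\xi|<2R\}$. Duhamel's formula and Lemma \ref{lem.bil} give
\[
R^\be\|\hat u(t)-e^{-t\ell}\hat u_0\|_{L^2(\Sigma)}
\le C_\de R\,|\Sigma|^{\frac{\al-1}n}\min\Big\{2G,\frac1{\inf_\Sigma\ell}\Big\}.
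\]
Split the part of the shell outside $\bigcup_p\CB_p$ into three sets.
\begin{itemize}
\item Where some $\phi_p$ is nonzero, $|\Sigma|\le C_\de R^n/\La$ and $\ell\ge c_\de R^\al$.
\item Where all $\phi_p$ vanish and $|\xi|\ge1/\La$, we have $\ell\ge c\La R^\al$.
\item The rest is empty unless $R<1/\La$.
\end{itemize}
Summing over dyadic shells,
\[
\|w(t)\|_X\le\|w(0)\|_X+C_\de\big(\La^{-\frac{\al-1}n}+\La^{-1}+\La^{-\al}\big)\le\eta_1/2
\]
if $\La$ is large and the ball is small.

\smallskip\noindent\emph{Conclusion.}
All bounds in \eqref{boot} have been strictly improved. Hence $T^*=T\le2G$ and $\sup_{t<T^*}\|u\|_X<\infty$. The integral in (iii) diverges by Lemma \ref{lem.cont}(i).

Finally, $\La^{\al-2}u(\La x,\La^{\al-1}t)$ solves \eqref{eq} with the symbol $\La^{\al-1}\ell(\xi/\La)$. By \eqref{symbol}, this symbol lies between $c\ell_0$ and $\ell_0$ and satisfies (ii). It equals $\ell_0$ outside the dilates by $\La$ of the doubled balls. These lie in $\{|\xi|\ge\frac12\La K^{-J'}\}$ and fill at most a fraction $C_J(\rho\de)^n$ of any ball centered at $0$. So (i) holds for small $\de$ and large $\La$.\qed

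\subsection{The other values of $s$}\label{sec.rest}

\noindent{\bf Proof of Theorem \ref{thm.class}:}
(i) If $s\le\frac{2-n}4$, then $\al\ge1+n/2$. By \eqref{energy}, $\|u\|_{H^{\al/2}}^2$ is integrable on bounded subintervals of $[0,T^*)$, and Lemma \ref{lem.cont}(ii) gives $T^*=\infty$. If $s=0$, the dissipation is the Laplacian. The maximum principle bounds $\|u\|_{L^\infty}$, and Lemma \ref{lem.cont}(i) applies.

(ii) Here $1<\al<1+n/2$. Apply Theorem \ref{thm.main} to $\ell_0=|\xi|^2(1+|\xi|^2)^{-s}$ with $\eta<1$, and put $m=(|\xi|^2/\ell)^{1/s}$. This function equals $1+|\xi|^2$ near the unit ball, is comparable to it everywhere, and has the stated derivative bounds.

(iii) Here $\al<1$. By uniqueness, data that are odd in $x_1$ give solutions that are odd in $x_1$. Write $x=(x_1,x')$ and let $\varphi=-\operatorname{sgn}(x_1)e^{-|x_1|-|x'|^2}$. This function belongs to $H^{d}$ for every $d<\frac12$, so $\ell(D)^{1/2}\varphi\in L^2$. We have $\pa_{x_1}\varphi=|\varphi|$ for $x_1\ne0$, and $u$ vanishes on $x_1=0$. Hence $Y=\int u\varphi\,dx$ satisfies
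\[
\frac{dY}{dt}=\frac12\int u^2|\varphi|\,dx-\langle\ell(D)^{1/2}u,\ell(D)^{1/2}\varphi\rangle.
\]
The Cauchy--Schwarz inequality and \eqref{energy} give
\[
Y(t)\ge Y(0)+c\int_0^tY^2dt'-C\sqrt t\,\|u_0\|_{L^2}.
\]
Take $u_0=\la U$, where $U\in C_c^\infty$ is odd in $x_1$ and $\int U\varphi\,dx>0$. For $t\le\bar t$, with $\bar t>0$ independent of $\la$, we get $Y(t)\ge\frac12Y(0)+c\int_0^tY^2dt'$. If $\la$ is large, no continuous function satisfies this on all of $[0,\bar t]$. So $T^*\le\bar t$.\qed

\section{Appendix}

\subsection{Two lemmas used in the construction}

\begin{lemma}\label{lem.bil}
For $u,v\in L^2\cap X$ and any set $\Sigma\subset\{|\xi|\ge R\}$ of finite measure,
\[
\|\hat u*\hat v\|_{L^2(\Sigma)}\le C|\Sigma|^{\frac{\al-1}n}R^{-\be}\|u\|_X\|v\|_X.
\]
\end{lemma}

\begin{proof}
One of the two frequencies in the convolution has modulus at least $R/2$. After taking absolute values, we may by symmetry restrict $\hat v$ to such frequencies, so that $\|\hat v\|_{L^2}\le CR^{-\be}\|v\|_X$. Split $\hat u$ at the radius $d=|\Sigma|^{1/n}$. Since $\be<n/2$, a dyadic sum gives $\|\hat u\|_{L^1(|\xi|<d)}\le Cd^{n/2-\be}\|u\|_X$, and Young's inequality handles this part. The other part of the convolution is bounded pointwise by $d^{-\be}\|u\|_X\|\hat v\|_{L^2}$, and $|\Sigma|^{1/2}=d^{n/2}$. As $n/2-\be=\al-1$, the lemma follows.
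\end{proof}

\begin{lemma}\label{lem.peak}
There are $c_0,d_0>0$, depending only on $n$, with the following property. Let $a\in\CQ$, $1\le|A|\le4$ and $\|a-A\chi_{y'}\|\le d\le d_0$. Then there is a point $y_*$ such that
\begin{gather*}
|y_*-y'|+|a(y_*)-A|+\|a-a(y_*)\chi_{y_*}\|\le Cd,\\
|a(y)|\le|a(y_*)|-c_0\min\{1,|y-y_*|^2\}\quad\text{for all }y.
\end{gather*}
\end{lemma}

\begin{proof}
The function $\chi^2$ tends to zero at infinity and attains its maximum only at $0$, where its Hessian is negative definite. By \eqref{PW}, $|a|^2=|A|^2\chi_{y'}^2+O(d)$ in $C^2(\R^n)$. So $|a|^2$ is uniformly concave on a fixed ball about $y'$, has a critical point $y_*=y'+O(d)$ there, and is smaller than $|a(y_*)|^2$ by a fixed amount outside this ball. This gives the second line, and the first follows from \eqref{PW}.
\end{proof}

\subsection{Continuation criteria}\label{sec.app.en}

\begin{lemma}\label{lem.cont}
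Let $\ell\ge0$ be even, continuous and comparable to $|\xi|^\al$ for $|\xi|\ge1$. Let $u$ solve \eqref{eq} with $T^*<\infty$.
\begin{itemize}
\item[(i)] If $\al>1$, then $\int_0^{T^*}\|u\|_{L^\infty}^{\al/(\al-1)}dt=\infty$.
\item[(ii)] If $\al\ge1+n/2$, then $\int_0^{T^*}\|u\|_{H^{\al/2}}^2dt=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
With $\mathcal T=\langle u\,\pa_{x_1}u,u\rangle_{H^N}$, the energy estimate is
\[
\frac d{dt}\|u\|_{H^N}^2+c\|u\|_{H^{N+\al/2}}^2\le C\|u\|_{H^N}^2+2|\mathcal T|.
\]
The standard product estimate in $H^{N+1/2}$ and interpolation give
\[
|\mathcal T|\le C\|u\|_{L^\infty}\|u\|_{H^{N+1/2}}^2
\le C\|u\|_{L^\infty}\|u\|_{H^N}^{2-2/\al}\|u\|_{H^{N+\al/2}}^{2/\al}.
\]
The inequalities of Young and Gronwall now prove (i).

For (ii), write $\mathcal T$ as an integral of $\hat u(\xi)\hat u(\xi')\hat u(\xi'')$ over $\xi+\xi'+\xi''=0$. After symmetrization, the multiplier is a constant times $\psi(\xi)+\psi(\xi')+\psi(\xi'')$, where $\psi(\xi)=\xi_1(1+|\xi|^2)^N$. Since $\psi$ is odd, this is $O(|\xi|(1+|\xi'|)^{2N})$ when $|\xi|\le|\xi'|\le|\xi''|$. Since $2-\al\le\al-n$, the Cauchy--Schwarz inequality gives
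\[
\int_{|\xi|\le R}|\xi||\hat u|\,d\xi\le CR^{\al/2}\|u\|_{H^{\al/2}}\qquad(R\ge1).
\]
Summing over the dyadic size of $1+|\xi'|$, which is comparable to that of $1+|\xi''|$, we find
\[
|\mathcal T|\le C\|u\|_{H^{\al/2}}\|u\|_{H^{N+\al/4}}^2
\le C\|u\|_{H^{\al/2}}\|u\|_{H^N}\|u\|_{H^{N+\al/2}}.
\]
We conclude as in (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} M. Alfaro and J. Droniou, General fractal conservation laws arising from a model of detonations in gases, \emph{Appl. Math. Res. Express} (2012), 127--151.

\bibitem{ADV} N. Alibaud, J. Droniou and J. Vovelle, Occurrence and non-appearance of shocks in fractal Burgers equations, \emph{J. Hyperbolic Differ. Equ.} 4 (2007), 479--499.

\bibitem{BFW} P. Biler, T. Funaki and W. A. Woyczy\'nski, Fractal Burgers equations, \emph{J. Differential Equations} 148 (1998), 9--46.

\bibitem{CDP} A. Cheskidov, M. Dai and S. Palasek, Cascade mechanisms for Navier--Stokes blow-up, arXiv:2609.26790.

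\bibitem{CV} P. Constantin and V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, \emph{Geom. Funct. Anal.} 22 (2012), 1289--1321.

\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa and F. Zheng, Finite time blow-up for the hypodissipative Navier Stokes equations with a force in $L^1_tC^{1,\epsilon}_x\cap L^\infty_tL^2_x$, arXiv:2407.06776.

\bibitem{DKSV} M. Dabkowski, A. Kiselev, L. Silvestre and V. Vicol, Global well-posedness of slightly supercritical active scalar equations, \emph{Anal. PDE} 7 (2014), 43--72.

\bibitem{DDL} H. Dong, D. Du and D. Li, Finite time singularities and global well-posedness for fractal Burgers equations, \emph{Indiana Univ. Math. J.} 58 (2009), 807--821.

\bibitem{DGV} J. Droniou, T. Gallou\"et and J. Vovelle, Global solution and smoothing effect for a non-local regularization of a hyperbolic equation, \emph{J. Evol. Equ.} 3 (2003), 499--521.

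\bibitem{DRZ} R.-J. Duan, L.-Z. Ruan and C.-J. Zhu, Optimal decay rates to conservation laws with diffusion-type terms of regularity-gain and regularity-loss, \emph{Math. Models Methods Appl. Sci.} 22 (2012), 1250012.

\bibitem{Fr} U. Frisch, S. Kurien, R. Pandit, W. Pauls, S. S. Ray, A. Wirth and J.-Z. Zhu, Hyperviscosity, Galerkin truncation, and bottlenecks in turbulence, \emph{Phys. Rev. Lett.} 101 (2008), 144501.

\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Rational Mech. Anal.} 58 (1975), 181--205.

\bibitem{KNS} A. Kiselev, F. Nazarov and R. Shterenberg, Blow up and regularity for fractal Burgers equation, \emph{Dyn. Partial Differ. Equ.} 5 (2008), 211--240.

\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{Mi1} E. Miller, Singular, finite-time $L^2$ attractors for odd, smooth solutions of Burgers equation on the torus, arXiv:2511.09528.

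\bibitem{Mi2} E. Miller, Finite-time blowup for the Fourier-restricted Euler and hypodissipative Navier--Stokes model equations, arXiv:2307.03434.

\bibitem{OP} S.-J. Oh and F. Pasqualotto, Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation, arXiv:2107.07172.

\bibitem{Pal} S. Palasek, Finite-time blow-up in an elementary model of the 3D Navier--Stokes equations, arXiv:2605.13827.

\bibitem{Tao} T. Tao, Finite time blowup for an averaged three-dimensional Navier--Stokes equation, \emph{J. Amer. Math. Soc.} 29 (2016), 601--674.

\end{thebibliography}

\end{document}
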